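\documentclass[12pt]{amsart}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\defining}[1]{\textbf{#1}}

\title{Waring ranks of general hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14N07; Secondary: 14N20, 13A35, 15A69}
\keywords{Waring rank, border rank, hyperplane arrangement, cactus rank, Cartier operator}

\begin{document}

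\begin{abstract}
We show that the Waring rank and the border rank of a general product of $d$ linear forms
in $n$ variables are both asymptotic to $d^{n-1}/n!$ as $d\to\infty$,
and hence to the rank of a general form.
The same holds for general multi-arrangements with multiplicities $o(d)$.
The lower bound exceeds the cactus rank by a factor exponential in $n$.
\end{abstract}

\maketitle

A complex form $f$ of degree $d$ in $n$ variables can be written as a sum of $d$-th powers of linear forms,
and the least possible number of terms is its \defining{Waring rank} $r(f)$.
Its \defining{border rank} $br(f)$ is the least $r$ such that $f$ is a limit of forms of rank at most $r$.
By the theorem of Alexander and Hirschowitz \cite{AH},
both ranks of a general form of degree $d\geq5$ are equal to
\[
  g(d)=\left\lceil \frac1n\binom{d+n-1}{n-1}\right\rceil ,
\]
which is asymptotic to $d^{n-1}/n!$ for fixed $n$.
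This gives no lower bound for a form that is constrained to lie in a proper subvariety.

Teitler and Woo \cite{TW} singled out the products of linear forms,
that is, the defining equations of hyperplane multi-arrangements.
Every binary form is such a product, so we assume throughout that $n\geq3$.
Ranks are known for monomials \cite{RS,CCG},
for the reflection multi-arrangements of groups whose highest degree is regular \cite{TW},
and for certain products of binary forms in separate variables \cite{BCMS}.
In all of these cases the apolar ideal is a complete intersection.
Much less is known about an arrangement without special structure.
DiPasquale, Flores, and Peterson \cite{DFP} proved that $d\geq n$ hyperplanes in linearly general position
have rank at least $\min\{\binom{d}{n-1},\binom{2n-2}{n-1}\}$.
Buczy\'nski, Teitler, and Woo \cite{BTW} found the Hilbert function of the apolar algebra of such an arrangement,
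and so its catalecticant lower bound, for $n\leq d\leq 2n-2$.
For large $d$, specializing to a monomial and applying the catalecticant bound
gives a constant times $d^{n-1}$, but the constant is smaller than $1/n!$ by a factor exponential in $n$.

There is a reason for this gap.
The bound of Ranestad and Schreyer \cite{RS} used in \cite{TW} is a lower bound for the cactus rank $cr(f)$.
So is every bound obtained from the rank of a matrix whose entries are linear in $f$;
see \cite{Gal,EGOW,Buc}.
But Bernardi and Ranestad \cite{BR} showed that every form satisfies
\begin{equation}\label{eq: cactus}
  cr(f)\leq 2\binom{\lfloor d/2\rfloor+n-1}{n-1},
\end{equation}
which for large $d$ is about $n/2^{n-2}$ times the generic rank.
This is known as the cactus barrier.
Methods that pass it in other settings have been found only recently \cite{GMR,DM,Lov}.

In this paper we show that a general product of linear forms has asymptotically the generic rank,
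although it depends on only about $(n-1)d$ parameters.
For example, the equation of $d$ general lines in the plane has rank $(1+o(1))d^2/6$.

Here is the idea for $f=\ell_1\dotsm\ell_d$.
If every such product has border rank at most $r$,
we may differentiate a decomposition with respect to the coefficients of the $\ell_i$.
We find that the derivatives of any one order of all the forms $x_jf/\ell_i$
span a space of dimension at most $nr$.
By letting the hyperplanes collide in groups,
we show that for a suitable order this space has dimension nearly $d^{n-1}/(n-1)!$.
That gives the lower bound.
The upper bound for Waring rank does not follow from semicontinuity,
and indeed $xy^ez^e$ has rank about $d^2/4$ \cite{CCG}.
To prove it we reduce modulo a prime $p$ comparable to $d$.
The factorials in the apolar pairing then kill almost all coefficients of $f$,
and what remains is a Frobenius pullback of a form of bounded degree.
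We show that this small form can be made general,
pull back a decomposition of it, and lift the result to characteristic zero.

The argument allows multiplicities, and it also determines the smoothable rank $sr(f)$.
Our main result is as follows.

\begin{thm}\label{thm: main}
For every $n\geq3$ and $\epsilon>0$ there is a $\delta>0$ with the following property.
Let $a_1,\dotsc,a_k$ be positive integers with sum $d$, each at most $\delta d$.
Then for general linear forms $\ell_1,\dotsc,\ell_k$ in $n$ variables,
the product $f=\ell_1^{a_1}\dotsm\ell_k^{a_k}$ satisfies
\[
  (1-\epsilon)\frac{d^{n-1}}{n!}\leq br(f)\leq sr(f)\leq r(f)\leq(1+\epsilon)\frac{d^{n-1}}{n!}.
\]
In fact $f$ lies in a Zariski open set of forms of degree $d$, defined over $\Q$,
on which these inequalities hold.
\end{thm}

Here ``general'' refers to a dense Zariski open set of tuples $(\ell_1,\dotsc,\ell_k)$.
The number of hyperplanes need not grow with $d$.
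For instance, the theorem applies to all powers of one sufficiently large and very general arrangement.

A weaker form of the lower bound holds as soon as the number of hyperplanes
is a large constant times the number of variables.

\begin{thm}\label{thm: uniform}
For every $\epsilon\in(0,1)$ there is a $C$ such that, if $n\geq C$ and $d\geq Cn$,
then a general product $f$ of $d$ linear forms in $n$ variables satisfies
\[
  br(f)\geq\frac{(1-\epsilon)^n}{d+1}\binom{d+n-1}{n-1}.
\]
\end{thm}

For the reflection arrangements treated in \cite{TW}, the cactus, smoothable, and Waring ranks coincide.
By Theorem \ref{thm: uniform}, a general product of $O(n)$ linear forms
can have border rank $(2-\epsilon)^n$ times its cactus rank.

We do not decide whether a general product of many linear forms has rank exactly $g(d)$.

Section \ref{section: background} collects the facts we use about apolarity, finite schemes,
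and the Cartier operator.
Section \ref{section: proof} proves the two theorems,
and Section \ref{section: examples} applies them to particular families.

\section{Background}\label{section: background}

\subsection{Apolarity and ranks}

Let $S=\C[x_1,\dotsc,x_n]$, and let $T=\C[y_1,\dotsc,y_n]$ act on $S$,
with $y_i$ acting as $\partial_i=\partial/\partial x_i$.
We use the same letters for these rings over other fields.
For a subspace $V\subseteq S_d$, we write $T_jV\subseteq S_{d-j}$ for the span of the
derivatives of order $j$ of its elements.
We write $\Diff(V)\subseteq\C[x_1,\dotsc,x_{n-1}]$ for the span of the derivatives of all orders,
including order zero, of the polynomials obtained from $V$ by setting $x_n=1$.
Clearly
\begin{equation}\label{eq: diff}
  \dim\Diff(V)\leq\sum_{j=0}^d\dim T_jV.
\end{equation}

A form $f=\sum f_\gamma x^\gamma\in S_d$ defines a linear functional
\[
  \lambda_f\in T_d^*,\qquad \lambda_f(y^\gamma)=\gamma!\,f_\gamma,
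\]
where $\gamma!=\gamma_1!\dotsm\gamma_n!$.
The functional of $(z_1x_1+\dotsb+z_nx_n)^d$ is $d!$ times evaluation at $z$.
Hence $r(f)$ is the least number of evaluations whose span contains $\lambda_f$.
The \defining{cactus rank} $cr(f)$ is the least length of a finite subscheme of $\mathbb{P}^{n-1}$
whose ideal in $T$ annihilates $f$.
Requiring the scheme to be smoothable gives the \defining{smoothable rank} $sr(f)$.
One has $cr(f)\leq sr(f)$ and $br(f)\leq sr(f)\leq r(f)$ \cite[Lemma 5.17]{IK}.

The forms of border rank at most $r$ make up a closed set defined over $\Q$.
So in an irreducible family, the general member has the greatest border rank.
If $\mathbb{K}\supseteq\C$ is algebraically closed and $f$ is a $\mathbb{K}$-point of this closed set,
then there are linear forms $L_i$ with coefficients in $\mathbb{K}((\tau))$ such that
\begin{equation}\label{eq: curve}
  L_1^d+\dotsb+L_r^d=f+O(\tau).
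\end{equation}
This is the usual curve selection argument:
take a curve of $r$-tuples whose image has $f$ in its closure,
and expand at a point of its smooth completion lying over $f$.
See \cite[Section 20.6]{BCS}.

We use the Alexander--Hirschowitz theorem in its interpolation form.

\begin{thm}[\cite{AH}]\label{thm: AH}
If $e\geq5$, then no nonzero complex form of degree $e$ in $n$ variables
is singular at $g(e)$ general points of $\mathbb{P}^{n-1}$.
\end{thm}

\subsection{Finite complete intersections}\label{section: hilbert}

Let $\Bbbk$ be an algebraically closed field of any characteristic.
Setting $y_n=1$ identifies $T_d$ with the space of polynomials of degree at most $d$
in $P=\Bbbk[y_1,\dotsc,y_{n-1}]$.

Let $Z\subset\A^{n-1}$ be a finite scheme that is locally a complete intersection, with ideal $I\subset P$.
Then $I/I^2$ is a free $P/I$-module,
and the Hilbert scheme is smooth at $Z$ with tangent space $\Hom_P(I/I^2,P/I)$
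\cite[Sections 2 and 9]{Har}.
Moreover $Z$ is smoothable, so reduced schemes are dense near $Z$.
The only nonreduced schemes we need are given in characteristic $p$ by equations $y_j^p=z_j$,
and these are smoothed by $y_j^p-\tau y_j=z_j$.

We call a functional $\phi\in(P/I)^*$ \defining{nondegenerate}
if the bilinear form $(Q,Q')\mapsto\phi(QQ')$ on $P/I$ is nondegenerate.
For reduced $Z$, this means that $\phi$ is a combination of the evaluations at the points of $Z$
with all coefficients nonzero.

\subsection{The Cartier operator}

Suppose that $\Bbbk$ has characteristic $p$, and write $\one=(1,\dotsc,1)$.
The \defining{Cartier operator}, in its $\Bbbk$-linear form, is the map $\Ca\colon P\to P$
that sends $y^{p\beta+(p-1)\one}$ to $y^\beta$ and all other monomials to zero;
compare \cite[Section 1.3]{BK}.
It satisfies $\Ca(y_j^pQ)=y_j\Ca(Q)$.
If a monomial of $T$ has degree $p(m+n)-n$ and its first $n-1$ exponents are $-1$ modulo $p$,
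then so is its last.
Thus $\Ca$ restricts to a map
\[
  \Ca\colon T_{p(m+n)-n}\to T_m,
\]
given by the same formula in $n$ variables.

\section{Proofs of the Main Theorems}\label{section: proof}

Fix positive integers $a_1,\dotsc,a_k$, and let $d=\sum a_i$ and $a=\max a_i$.
For a tuple $\ell=(\ell_1,\dotsc,\ell_k)$ of nonzero linear forms, put
\[
  f_\ell=\ell_1^{a_1}\dotsm\ell_k^{a_k},\qquad W(\ell)=\sum_{i=1}^k S_1\cdot f_\ell/\ell_i\subseteq S_d.
\]
Provided that the $a_i$ are nonzero in the ground field,
$W(\ell)$ is the span of the first derivatives of $f_\ell$ with respect to the coefficients of $\ell$.

We will often specialize $\ell$ by sorting the indices into groups
and making the $\ell_i$ in each group equal.
The \defining{weight} of a group is the sum of its $a_i$.
Any set of indices can be sorted into a prescribed number of groups whose weights differ by at most $a$:
add the indices one at a time, always to a lightest group.

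\subsection{The lower bound}

The first lemma combines the catalecticant bound
with the easy direction of Terracini's lemma, and of its analogue for osculating spaces.

\begin{lem}\label{lem: moving}
Let $F$ be a form of degree $d$ with coefficients in $\C[t_1,\dotsc,t_B]$,
and suppose that $br(F(t))\leq r$ for all $t\in\C^B$.
Let $V_s(t)\subseteq S_d$ be spanned by the derivatives of $F$ of order at most $s$
with respect to $t_1,\dotsc,t_B$, evaluated at $t$.
Then for all $t$, $s$, and $j$,
\[
  \dim T_jV_s(t)\leq r\binom{n+s-1}{s}.
\]
\end{lem}

\begin{proof}
We may assume $r\geq1$ and $d-j\geq s$, since the right side is $r\dim S_s$.
Let $\mathbb{K}$ be an algebraic closure of $\C(t_1,\dotsc,t_B)$.
The equations for border rank at most $r$ vanish on $F$,
so by \eqref{eq: curve} there is a form $\widetilde F=\sum_{i=1}^rL_i^d$ over $\mathbb{K}((\tau))$
with $\widetilde F=F+O(\tau)$.
The derivations $\partial/\partial t_b$ extend to $\mathbb{K}$,
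and then coefficient by coefficient to $\mathbb{K}((\tau))$.
Hence
\[
  \partial_x^\alpha\partial_t^\beta\widetilde F=\partial_x^\alpha\partial_t^\beta F+O(\tau).
\]
For $|\alpha|=j$ and $|\beta|\leq s$, the left side lies in the $\mathbb{K}((\tau))$-span of
$\sum_iL_i^{d-j-s}S_s$, which has dimension at most $r\dim S_s$.
So all larger minors of the matrix of coefficients of these forms vanish.
Setting $\tau=0$, the same holds for the forms $\partial_x^\alpha\partial_t^\beta F$.
These minors are polynomials in $t$, so they vanish at every $t\in\C^B$.
\end{proof}

In particular, if $r$ is the border rank of a general $f_\ell$, then
\begin{equation}\label{eq: tangent}
  nr\geq\dim T_jW(\ell)\qquad\text{for all $\ell$ and $j$.}
\end{equation}
To estimate the right side, we first find a large subspace in a limit of the spaces $W(\ell)$.
We will need this in positive characteristic as well.

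\begin{lem}\label{lem: collision}
Let $m\geq1$ and $K=\binom{m+n-2}{n-1}$,
and work over an algebraically closed field $\Bbbk$ of characteristic zero or greater than $m$.
Suppose that $\ell_1=\dotsb=\ell_K=L$.
Then there is a family of tuples $\ell(\tau)$ such that
every element of $(f_\ell/L^m)S_m$ is the value at $\tau=0$ of some $w(\tau)\in S_d[\tau]$
with $w(\tau)\in W(\ell(\tau))$ for all $\tau\neq0$.
\end{lem}

\begin{proof}
Note that $K\geq m$, so $L^m$ divides $f_\ell$.
Choose coordinates so that $L=x_n$.
There are $K$ exponents $\alpha\in\mathbb{N}^{n-1}$ with $|\alpha|<m$.
Choose points $u_1,\dotsc,u_K\in\Bbbk^{n-1}$ for which the square matrix $(u_i^\alpha)$ is invertible.
Put $\ell_i(\tau)=x_n-\tau\sum_{j<n}u_{ij}x_j$ for $i\leq K$, and leave the other $\ell_i$ fixed.
For $i\leq K$,
\[
  \frac1{\ell_i(\tau)}=\sum_{\alpha\in\mathbb{N}^{n-1}}
  \frac{|\alpha|!}{\alpha!}\,\tau^{|\alpha|}u_i^\alpha\,\frac{x^\alpha}{x_n^{|\alpha|+1}}.
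\]
So for each $\alpha$ with $|\alpha|<m$ there are constants $c_i$ such that
\[
  \tau^{-|\alpha|}\sum_{i=1}^K\frac{c_i}{\ell_i(\tau)}=\frac{x^\alpha}{x_n^{|\alpha|+1}}+O(\tau).
\]
Multiplying by $x_jf_{\ell(\tau)}$ gives a family $w(\tau)$ of the required kind,
with $w(0)=f_\ell\,x_jx^\alpha/x_n^{|\alpha|+1}$.
For $1\leq j\leq n$ and $|\alpha|<m$, these forms span $(f_\ell/x_n^m)S_m$.
\end{proof}

The next lemma removes one copy of every hyperplane at the cost of only $n-1$ differentiations.
It is an elementary version of the Bernstein--Sato equation for a normal crossing divisor,
with control of the degrees.

\begin{lem}\label{lem: division}
Let $\mu\geq n$, and let $L_1,\dotsc,L_\mu$ be complex linear forms
such that any $n$ of $L_1,\dotsc,L_\mu,x_n$ are independent.
Let $\Lambda=L_1\dotsm L_\mu$, let $G=\prod L_i^{b_i}$ with all $b_i\geq1$, and let $m\geq n^2\mu$.
Put
\[
  V=GS_m,\qquad V'=(G/\Lambda)S_{m+\mu-n+1}.
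\]
Then $V'\subseteq T_{n-1}V$ and $\Diff(V')\subseteq\Diff(V)$.
\end{lem}

\begin{proof}
Let $\mathfrak{a}\subset S$ be the ideal generated by the $\partial^\alpha G$
with $|\alpha|\leq n-1$ and $\alpha_n=0$.
For a set $I\subset\{1,\dotsc,\mu\}$ of size $n-1$,
put $u_I=\prod_{i\notin I}L_i$ and $G_I=\prod_{i\notin I}L_i^{b_i}$.
For $i\in I$ there is a linear combination $\theta_i$ of $\partial_1,\dotsc,\partial_{n-1}$
with $\theta_iL_j=\delta_{ij}$ for all $j\in I$.
Writing $\theta_J=\prod_{i\in J}\theta_i$, we have
\[
  \Big(\prod_{i\in I}b_i\Big)u_I\frac{G}{\Lambda}
  =G_I\,\theta_I(G/G_I)
  =\sum_{J\subseteq I}G_I\,\theta_J(G_I^{-1})\cdot\theta_{I\setminus J}G.
\]
Each $u_I^{|J|}G_I\,\theta_J(G_I^{-1})$ is a polynomial.
Therefore $u_I^n\,G/\Lambda\in\mathfrak{a}$.

At most $n-1$ of the $L_i$ vanish at any point of projective space,
so the forms $u_I^n$ have no common zero.
They have equal degrees, at most $n\mu$.
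Hence $n$ general linear combinations of them are a regular sequence,
and generate every form of degree at least $n^2\mu$.
This shows that $V'\subset\mathfrak{a}$.

By the identity
\[
  h\,\partial^\alpha G=\sum_{\beta\leq\alpha}(-1)^{|\alpha-\beta|}\binom{\alpha}{\beta}
  \partial^\beta\big(G\,\partial^{\alpha-\beta}h\big),
\]
every element of $V'$ is therefore a sum of terms $\partial^\beta(Gh_\beta)$
with $|\beta|\leq n-1$, $\beta_n=0$, and $\deg h_\beta=m-(n-1-|\beta|)$.
Setting $x_n=1$ gives the second assertion.
For the first, Euler's formula $\sum_i\partial_i(x_iw)=(n+\deg w)w$
shows that $GS_{m-j}\subseteq T_jV$ for $0\leq j\leq m$.
Thus $Gh_\beta\in T_{n-1-|\beta|}V$.
\end{proof}

\begin{prop}\label{prop: span}
There are a tuple $\ell$ and an integer $j$ such that $T_jW(\ell)$ and $\Diff(W(\ell))$
both have dimension at least
\[
  \Big(1-2n^4(a/d)^{1/n}\Big)\frac{d^{n-1}}{(n-1)!}.
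\]
\end{prop}

\begin{proof}
We may assume that $(d/a)^{1/n}>2n^4$.
Put
\[
  \mu=\left\lfloor n^{-2}(d/a)^{1/n}\right\rfloor\geq 2n^2,\qquad m=n^2\mu,\qquad K=\binom{m+n-2}{n-1}.
\]
Then $d\geq am^n$. Since $n\geq3$, we have $K<m^{n-1}$, and so
\[
  d/\mu\geq a(K+1),\qquad d\geq\mu^2(a+m).
\]
Sort the indices into $\mu$ groups, each of weight at least $d/\mu-a$.
Each group has at least $K$ members.
Set the linear forms in the $i$-th group equal to $L_i$, with $L_1,\dotsc,L_\mu$ as in Lemma \ref{lem: division}.
Let $G$ be the resulting product divided by $L_1^m$, and let $V=GS_m$.
By Lemma \ref{lem: collision} and semicontinuity of matrix rank,
it is enough to bound $\dim T_jV$ and $\dim\Diff(V)$.

The least exponent $b$ of an $L_i$ in $G$ satisfies
\[
  b\geq \frac d\mu-a-m\geq\frac d\mu\Big(1-\frac1\mu\Big).
\]
Apply Lemma \ref{lem: division} $b$ times;
its hypothesis on $m$ persists, as the degree of the multiplier increases at each step.
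We find that $T_{(n-1)b}V$ contains $(G/\Lambda^b)S_e$, and that $\Diff(V)$ contains its dehomogenization, where
\[
  e=m+b(\mu-n+1)\geq d\,(1-n/\mu).
\]
Both dimensions are therefore at least
\[
  \dim S_e\geq\frac{e^{n-1}}{(n-1)!}\geq\Big(1-\frac{n^2}{\mu}\Big)\frac{d^{n-1}}{(n-1)!}.
\]
Finally, $\mu\geq(d/a)^{1/n}/(2n^2)$.
\end{proof}

With \eqref{eq: tangent}, this gives the lower bound of Theorem \ref{thm: main} in an explicit form.

\begin{cor}\label{cor: lower}
For all $a_1,\dotsc,a_k$ and general $\ell$,
\[
  br(f_\ell)\geq\Big(1-2n^4(a/d)^{1/n}\Big)\frac{d^{n-1}}{n!}.
\]
\end{cor}

When $n$ is large, we apply the proposition to blocks of variables
and differentiate once in the parameters of each block.

\begin{proof}[Proof of Theorem \ref{thm: uniform}]
Let $r$ be the border rank of a general product.
Fix an integer $\nu\geq2$, suppose that $n>\nu$, and put $A=\lfloor d/(n-1)\rfloor$.
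Split $x_1,\dotsc,x_{n-1}$ into $s=\lfloor(n-1)/\nu\rfloor$ blocks,
of sizes $n_1,\dotsc,n_s$ with $\nu\leq n_i<2\nu$.
Apply Proposition \ref{prop: span} to products of $An_i$ linear forms
in the variables of the $i$-th block and $x_n$.
If $A$ is large in terms of $\nu$, we get tuples $\ell^{(i)}$ with
\[
  \dim\Diff(W(\ell^{(i)}))\geq\frac12\cdot\frac{(An_i)^{n_i}}{n_i!}\geq\frac{(\ee A)^{n_i}}{4\ee\nu}.
\]
Here $\ee$ is the base of the natural logarithm, and we used $u!\leq\ee u(u/\ee)^u$.

Consider the family of all products of $d$ linear forms,
at the member $x_n^{d-A(n-1)}\prod_if_{\ell^{(i)}}$.
The space $V_s$ of Lemma \ref{lem: moving} contains
\[
  x_n^{d-A(n-1)}\,W(\ell^{(1)})\dotsm W(\ell^{(s)}).
\]
Once we set $x_n=1$, the factors involve disjoint sets of variables.
So $\Diff(V_s)$ contains the tensor product of the spaces $\Diff(W(\ell^{(i)}))$.
By \eqref{eq: diff} and Lemma \ref{lem: moving},
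\[
  \frac{(\ee A)^{n-1}}{(4\ee\nu)^s}\leq(d+1)\,r\binom{n-1+s}{s}\leq(d+1)\,r\,(3\ee\nu)^s.
\]
Since $\binom{d+n-1}{n-1}\leq(\ee(A+2))^{n-1}$, it follows that
\[
  r\geq\frac1{d+1}\binom{d+n-1}{n-1}\left(\frac{A}{A+2}\,(12\ee^2\nu^2)^{-1/\nu}\right)^{n-1}.
\]
The quantity in parentheses exceeds $1-\epsilon$ if we take first $\nu$ and then $C$ sufficiently large.
\end{proof}

\subsection{The upper bound}

We need decompositions that survive both deformation and change of characteristic.
Let $\Bbbk$ be algebraically closed, and regard $T_d$ as a subspace of $P$ as in Section \ref{section: hilbert}.
A \defining{flexible decomposition} of $\lambda\in T_d^*$, of length $\rho$, is an expression
\[
  \lambda(Q)=\sum_{i=1}^\rho c_iQ(z_i)\qquad(Q\in T_d)
\]
with $c_i\in\Bbbk^\times$ and $z_i\in\A^{n-1}$, such that for each $i$,
no nonzero polynomial of degree at most $d+n$ lies in $\bigcap_{j\neq i}\mathfrak{m}_{z_j}^2$.
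Here $\mathfrak{m}_z$ is the ideal of $z$.
Nonzero scalar multiples of $\lambda$ then have flexible decompositions of the same length.

\begin{lem}\label{lem: open}
Regard $T_d^*$ as an affine space over $\Z$.
It has an open subscheme $U_{d,\rho}$ whose points over any algebraically closed field
are the functionals having a flexible decomposition of length $\rho$.
If $d\geq2$ and $\rho=g(d+n)+1$, then $U_{d,\rho}$ has points over $\overline{\F}_p$ for all large $p$.
\end{lem}

\begin{proof}
The tuples $(c_i,z_i)$ allowed in the definition make up an open subscheme of $\A^{n\rho}_\Z$.
Consider the map sending such a tuple to its functional.
At any geometric point, the annihilator of the image of its differential is
$T_d\cap\bigcap_i\mathfrak{m}_{z_i}^2=0$.
By the Jacobian criterion the map is smooth, so its image $U_{d,\rho}$ is open.
For the given $\rho$, Theorem \ref{thm: AH} shows that $U_{d,\rho}$ is nonempty.
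A nonempty open subscheme of an affine space over $\Z$ meets all but finitely many fibers.
\end{proof}

In particular, suppose that a functional has coefficients in a local subring of $\C$,
and that its reduction lies in $U_{d,\rho}$.
Then the functional itself lies in $U_{d,\rho}(\C)$.
We call this \defining{lifting}.

The next lemma turns suitable nonreduced schemes into sets of points without changing the functional.
The tangent space computation in it is a form of Terracini's lemma;
compare the appearance of squares of ideals in \cite[Chapter 3]{IK}.

\begin{lem}\label{lem: smoothing}
Let $Z_1,\dotsc,Z_\rho\subset\A^{n-1}$ be finite local complete intersections with ideals $I_i$,
and let $\phi_i\in(P/I_i)^*$ be nondegenerate.
Suppose that for each $i$, no nonzero polynomial of degree at most $d+n$ lies in $\bigcap_{j\neq i}I_j^2$.
Then the restriction $\lambda$ of $\sum\phi_i$ to $T_d$
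has a flexible decomposition of length $\sum\deg Z_i$.
Its points can be chosen off any given hypersurface.
\end{lem}

\begin{proof}
Take a smooth connected neighborhood of $Z_i$ in the Hilbert scheme,
and let $E_i$ be the vector bundle over it whose points are pairs $(Z,\phi)$ with $\phi\in(P/I_Z)^*$.
For each $e$, restriction defines a map $E_i\to T_e^*$.

We claim that if $Z$ is a local complete intersection and $\phi$ is nondegenerate,
then the annihilator of the image of the differential at $(Z,\phi)$ is $T_e\cap I_Z^2$.
Indeed, $Q\in T_e$ annihilates the directions in which only $\phi$ varies if and only if $Q\in I_Z$.
For such $Q$, the derivative of $\phi(Q)$ along a tangent vector lying over
$\theta\in\Hom(I_Z/I_Z^2,P/I_Z)$ is $\pm\phi(\theta(Q))$.
We may multiply $\theta$ by any element of $P$, and $\phi$ is nondegenerate.
So these derivatives all vanish if and only if $\theta(Q)=0$ for every $\theta$.
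As $I_Z/I_Z^2$ is free, this means that $Q\in I_Z^2$, which proves the claim.

Let $\omega\in\prod E_i$ be the point given by the pairs $(Z_i,\phi_i)$.
By the claim and the hypothesis, there is a neighborhood $E$ of $\omega$ on which, for every $i$,
the sum map $\prod_{j\neq i}E_j\to T_{d+n}^*$ has surjective differential.
The same then holds with $T_d^*$ as target.
Let $\Sigma\colon E\to T_d^*$ be the sum of all $\rho$ functionals.
It follows that each map
\[
  (\Sigma,\mathrm{pr}_i)\colon E\to T_d^*\times E_i
\]
has surjective differential.
Hence the connected component $X$ of $\Sigma^{-1}(\lambda)$ through $\omega$ is smooth and irreducible,
and each projection $X\to E_i$ is smooth, so dominant.

A general point of $X$ therefore consists of reduced schemes that avoid the given hypersurface,
with nondegenerate functionals.
It expresses $\lambda$ as a combination of $\sum\deg Z_i$ evaluations with nonzero coefficients.
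Since it lies in $E$, the claim shows that this decomposition is flexible.
\end{proof}

We can now pull back decompositions by the Frobenius map.

\begin{prop}\label{prop: frobenius}
Let $\Bbbk$ have characteristic $p$, and let $\lambda\in U_{m,\rho}(\Bbbk)$.
Let $D\in T$ be a nonzero form, and suppose that $d=p(m+n)-n-\deg D\geq0$.
Then the functional $Q\mapsto\lambda(\Ca(DQ))$ on $T_d$ lies in $U_{d,\,p^{n-1}\rho}(\Bbbk)$.
\end{prop}

\begin{proof}
Write $z^{1/p}$ for the point whose coordinates are the $p$-th roots of those of $z$.
The points with $D(z^{1/p})=0$ lie on a hypersurface.
So by Lemma \ref{lem: smoothing}, applied to reduced points,
$\lambda$ has a flexible decomposition $\lambda(Q)=\sum_{i=1}^\rho c_iQ(z_i)$ with all $D(z_i^{1/p})\neq0$.
Put
\[
  I_i=(y_1^p-z_{i1},\dotsc,y_{n-1}^p-z_{i,n-1}),\qquad \phi_i(Q)=c_i\,\Ca(DQ)(z_i).
\]
The ideal $I_i$ defines a complete intersection of length $p^{n-1}$ supported at $z_i^{1/p}$.
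The rule $\Ca(y_j^pQ)=y_j\Ca(Q)$ shows that $\phi_i$ vanishes on $I_i$.
On $T_d$, the sum of the $\phi_i$ is the functional in the statement.

The monomials $y^\alpha$ with $0\leq\alpha_j<p$ are a basis of $P/I_i$.
For two of them, $\Ca(y^\alpha y^{\alpha'})$ is $1$ if $\alpha+\alpha'=(p-1)\one$, and $0$ otherwise.
Since $D$ is a unit in $P/I_i$, it follows that $\phi_i$ is nondegenerate.

The same monomials are a basis of $P$ over $\Bbbk[y_1^p,\dotsc,y_{n-1}^p]$.
Write $Q=\sum_\alpha y^\alpha Q_\alpha(y_1^p,\dotsc,y_{n-1}^p)$.
Then $Q\in I_j^2$ if and only if every $Q_\alpha$ lies in $\mathfrak{m}_{z_j}^2$.
If $\deg Q\leq d+n\leq p(m+n)$, then every $Q_\alpha$ has degree at most $m+n$.
So if also $Q\in\bigcap_{j\neq i}I_j^2$, flexibility of the decomposition of $\lambda$ gives $Q=0$.
Now apply Lemma \ref{lem: smoothing}.
\end{proof}

Functionals of this kind arise from forms in characteristic zero because of the factorials in $\lambda_f$.
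Let $\mathcal{O}$ be a valuation ring of $\overline{\Q}$ with residue field $\overline{\F}_p$,
and denote reduction by a bar.
Write each exponent vector uniquely as $p\beta+\alpha$ with $0\leq\alpha_i<p$.

\begin{lem}\label{lem: reduction}
Let $f$ be a form over $\mathcal{O}$ of degree $pm+h$, where $(n-1)(p-1)\leq h\leq n(p-1)$.
Then $(-p)^{-m}\lambda_f$ has coefficients in $\mathcal{O}$, and its reduction is
\[
  y^{p\beta+\alpha}\mapsto
  \begin{cases}
    \beta!\,\alpha!\,\bar f_{p\beta+\alpha} & \text{if $|\beta|=m$,}\\
    0 & \text{otherwise.}
  \end{cases}
\]
\end{lem}

\begin{proof}
We have $p|\beta|=pm+h-|\alpha|\geq pm-(p-1)$, so $|\beta|\geq m$.
By Wilson's theorem, $(p\beta+\alpha)!/(-p)^{|\beta|}$ is an integer congruent to $\beta!\,\alpha!$ modulo $p$.
\end{proof}

When $h=n(p-1)$, only the coefficients with $\alpha=(p-1)\one$ survive.
For a product of linear forms, these can be made general.

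\begin{lem}\label{lem: dominant}
Let $m\geq1$, let $p>K=\binom{m+n-2}{n-1}$, and let $M=p(m+n)-n$.
Define $\pi\colon S_M\to S_m$ over $\overline{\F}_p$ by
\[
  \pi(f)=\sum_{|\beta|=m}f_{p\beta+(p-1)\one}\,x^\beta.
\]
Then the map $(\ell_1,\dotsc,\ell_M)\mapsto\pi(\ell_1\dotsm\ell_M)$ is dominant.
\end{lem}

\begin{proof}
The image of the differential at $\ell$ is $\pi(W(\ell))$,
and it suffices to show that this is all of $S_m$ for some $\ell$.
By Lemma \ref{lem: collision}, it is enough to find a product $G$ of $M-K$ linear forms
such that $\pi(x_n^{K-m}GS_m)=S_m$.
Take
\[
  G=\prod_{j=1}^{M-K}\big(\xi^{(n-1)j}x_1+\xi^{(n-2)j}x_2+\dotsb+x_n\big),
\]
with $\xi$ an indeterminate for now.

For an exponent $\gamma$ put $\sigma_i(\gamma)=\gamma_1+\dotsb+\gamma_i$,
and let $\sigma=(\sigma_1,\dotsc,\sigma_{n-1})$.
A term in the coefficient $G_\gamma$ comes from choosing a variable $x_{\chi(j)}$ in the $j$-th factor,
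for each $j$. Its exponent of $\xi$ is
\[
  \sum_{i=1}^{n-1}\ \sum_{j:\,\chi(j)\leq i}j\ \geq\ \sum_{i=1}^{n-1}\binom{\sigma_i(\gamma)+1}{2}.
\]
Equality holds for exactly one choice, the nondecreasing one.
So the right side is the order of vanishing of $G_\gamma$ at $\xi=0$.

The matrix of $u\mapsto\pi(x_n^{K-m}Gu)$ on $S_m$ has entries $G_{p\beta+\kappa-\beta'}$,
where $|\beta|=|\beta'|=m$ and $\kappa=(p-1)\one-(0,\dotsc,0,K-m)$.
These exponents are nonnegative because $p-1\geq K\geq m$.
Expanding the binomial coefficients, the order of such an entry has the form
\[
  v(\beta)+v'(\beta')+\frac p2\,\|\sigma(\beta)-\sigma(\beta')\|^2
\]
for some functions $v$ and $v'$ with rational values.
Since $\sigma$ is injective on exponents of degree $m$,
the diagonal term of the determinant has strictly smaller order than all the others.
So the determinant is a nonzero polynomial in $\xi$,
and we specialize $\xi$ to an element of $\overline{\F}_p$ that is not a root.
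\end{proof}

We finish by using two primes.
The first produces one good arrangement, and the second passes from it to all large degrees.

\begin{prop}\label{prop: upper}
Let $m\geq2$ and $\rho=g(m+n)+1$.
There is a $\delta>0$, depending only on $n$ and $m$, such that if $a\leq\delta d$,
then for some $R\leq\rho\,(d/m)^{n-1}$ the functional of a general $f_\ell$ lies in $U_{d,R}(\C)$.
\end{prop}

\begin{proof}
Fix a prime $p>\binom{m+n-2}{n-1}$ such that $U_{m,\rho}(\overline{\F}_p)$ is nonempty,
and put $M=p(m+n)-n$.
Since $p>m$, the map $u\mapsto\lambda_u$ is an isomorphism $S_m\to T_m^*$ over $\overline{\F}_p$.
By Lemma \ref{lem: dominant}, there is a product $\bar f$ of $M$ linear forms over $\overline{\F}_p$
with $\lambda_{\pi(\bar f)}\in U_{m,\rho}$.
Lift its factors to $\mathcal{O}$, and call their product $f$.
By Lemma \ref{lem: reduction}, $(-p)^{-m}\lambda_f$ reduces to $(-1)^n\lambda_{\pi(\bar f)}\circ\Ca$.
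By Proposition \ref{prop: frobenius} with $D=1$, and lifting,
\[
  \lambda_f\in U_{M,\rho'}(\C),\qquad\rho'=p^{n-1}\rho.
\]
This is an open condition on the factors, and integer points are Zariski dense.
So we may fix linear forms $L_1,\dotsc,L_M$ with integer coefficients
whose product $G$ has $\lambda_G\in U_{M,\rho'}(\C)$.
For every sufficiently large prime $q$, no $L_j$ vanishes modulo $q$,
and the reduction $\bar\lambda_G$ lies in $U_{M,\rho'}(\overline{\F}_q)$.
All choices so far depend only on $n$ and $m$.

Now let $a\leq\delta d$, so that in particular $d\geq1/\delta$.
If $\delta$ is small enough, then by the prime number theorem there is a prime $q$, large as above, with
\[
  M+n-1\leq\frac dq\leq M+n-\frac12,\qquad (M+1)a<\frac q{2n}.
\]
Put $h=d-qM$, so that $(n-1)q\leq h\leq(n-\frac12)q$.
Since $M(q+a)\leq d$, we can form $M$ disjoint groups of indices
with weights $b_j$ satisfying $q\leq b_j<q+a$.
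Sort the remaining indices into $n$ groups, with weights $\gamma_i\leq h/n+a$.
Specializing the groups to $L_1,\dotsc,L_M,x_1,\dotsc,x_n$, we obtain
\[
  f_\ell=G^qH,\qquad H=x^\gamma\prod_{j=1}^ML_j^{b_j-q}.
\]
The form $H$ has degree $h$ and is nonzero modulo $q$.
Its degree in each variable is at most $h/n+(M+1)a<q$.
In particular $h\leq n(q-1)$.

Modulo $q$ we have $G^q=\sum G_\beta x^{q\beta}$,
so the coefficient of $x^{q\beta+\alpha}$ in $f_\ell$ is $G_\beta H_\alpha$.
Define a nonzero form of degree $n(q-1)-h$ over $\F_q$ by
\[
  D=\sum_\alpha\alpha!\,H_\alpha\,y^{(q-1)\one-\alpha}.
\]
For a monomial $y^{q\beta+\alpha}$ of degree $d$ with $0\leq\alpha_i<q$,
the Cartier operator in characteristic $q$ gives
$\Ca(Dy^{q\beta+\alpha})=\alpha!\,H_\alpha\,y^\beta$,
where $H_\alpha=0$ unless $|\alpha|=h$, that is, unless $|\beta|=M$.
By Lemma \ref{lem: reduction} for the prime $q$,
the reduction of $(-q)^{-M}\lambda_{f_\ell}$ is therefore
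\[
  Q\mapsto\bar\lambda_G(\Ca(DQ)).
\]
Proposition \ref{prop: frobenius} and lifting show that $\lambda_{f_\ell}\in U_{d,R}(\C)$
with $R=(pq)^{n-1}\rho$.
By openness, the same holds for general $\ell$.
Finally $pqm\leq qM\leq d$, so $R\leq\rho\,(d/m)^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
As $m\to\infty$, the ratio $(g(m+n)+1)/m^{n-1}$ tends to $1/n!$.
Fix $m\geq2$ for which it is at most $(1+\epsilon)/n!$.
Take $\delta$ as in Proposition \ref{prop: upper}, and small enough that $2n^4\delta^{1/n}\leq\epsilon$.
The forms $f\in S_d$ with
\[
  br(f)\geq(1-\epsilon)\frac{d^{n-1}}{n!}\qquad\text{and}\qquad\lambda_f\in U_{d,R}(\C)
\]
make up an open set defined over $\Q$.
They satisfy $r(f)\leq R\leq(1+\epsilon)d^{n-1}/n!$.
By Corollary \ref{cor: lower} and Proposition \ref{prop: upper}, this set contains the general $f_\ell$.
\end{proof}

\section{Examples}\label{section: examples}

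\subsection{Comparison with reflection arrangements}

The Vandermonde determinant is a product of $d=\binom n2$ linear forms in $n$ variables,
and it has rank $(n-1)!$ \cite{TW}.
Let $f$ be a general product of the same number of linear forms.
Theorem \ref{thm: uniform} and the trivial bound $r(f)\leq\dim S_d$
determine $br(f)$ and $r(f)$ up to a factor $2^{o(n)}$.
By Stirling's formula, both are
\[
  \big(\ee^2/2+o(1)\big)^n\,(n-1)!\,.
\]

For fixed $n$, the arrangement $\prod_{i<j}(x_i^e-x_j^e)$ of the group $G(e,e,n)$, $e\geq2$,
has degree $d=e\binom n2$ and rank $e^{n-2}n(n-2)!$ \cite{TW}.
This grows as $d^{n-2}$.
By Theorem \ref{thm: main}, a general perturbation of the hyperplanes raises the rank to $(1+o(1))d^{n-1}/n!$.

\subsection{Powers of one arrangement}

Fix $n$ and $\epsilon$, and take $k\geq1/\delta$.
Choose $kn$ distinct primes $p_{ij}$, and let
\[
  G=\prod_{i=1}^k\Big(\sum_{j=1}^n\exp(\sqrt{p_{ij}})\,x_j\Big).
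\]
By the Lindemann--Weierstrass theorem, the coefficients of the factors are algebraically independent.
So they lie in every nonempty open set defined over $\Q$.
Hence for every $e\geq1$,
\[
  (1-\epsilon)\frac{(ke)^{n-1}}{n!}\leq br(G^e)\leq r(G^e)\leq(1+\epsilon)\frac{(ke)^{n-1}}{n!}.
\]
By contrast, $(x_1\dotsm x_n)^e$ has rank $(e+1)^{n-1}$ \cite{RS},
which is asymptotically the fraction $n!/n^{n-1}$ of the generic rank.

\subsection{Reducible and determinantal forms}

The inequalities of Theorem \ref{thm: main} hold on an open set of forms.
So they hold for the general member of any irreducible family that contains all the products $f_\ell$.
For fixed $n$, this gives rank and border rank $(1+o(1))d^{n-1}/n!$ for each of the following:
\begin{enumerate}
\item a product of general forms of any prescribed degrees, as the total degree $d$ tends to infinity;
\item a power $G^e$ of a general form, as $\deg G\to\infty$, uniformly in $e$;
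\item the determinant or the permanent of a $d\times d$ matrix of general linear forms, as $d\to\infty$.
\end{enumerate}
In the last case the products occur at the diagonal matrices.

\subsection{Cactus rank}

For fixed $n$, Theorem \ref{thm: main} and \eqref{eq: cactus} show that
a general product $f$ of $d$ linear forms has
\[
  \frac{br(f)}{cr(f)}\geq\frac{2^{n-2}}{n}-o(1)\qquad(d\to\infty).
\]
Thus for $n\geq5$ and large $d$, no apolar scheme of $f$ of minimal length is smoothable.

For arbitrary $n$ and $d$, the right side of \eqref{eq: cactus} is at most
$2(\frac12+\frac nd)^{n-1}\dim S_d$.
Given $\epsilon\in(0,1)$, Theorem \ref{thm: uniform} therefore provides an integer $C$
such that a general product of $Cn$ linear forms satisfies $br(f)\geq(2-\epsilon)^ncr(f)$ for all large $n$.

\subsection{Large multiplicities}

Some restriction on the multiplicities is needed in Theorem \ref{thm: main}.
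A form of degree $d$ divisible by $x_n^a$ is annihilated by $(y_1,\dotsc,y_{n-1})^{d-a+1}$.
This monomial ideal defines a smoothable scheme, so
\[
  br(f)\leq sr(f)\leq\binom{d-a+n-1}{n-1}.
\]
If $a/d$ tends to a limit greater than $1-n^{-1/(n-1)}$,
this is asymptotically less than the generic rank.

\bigskip

We expect that a general product of $d$ linear forms has rank exactly $g(d)$
once $d$ is large in terms of $n$.
Inequality \eqref{eq: tangent} cannot prove this.
The space $W(\ell)$ has dimension at most $nd$,
so $T_jW(\ell)$ can have dimension close to $\dim S_d$ only if $j$ is large,
and it then lies in the smaller space $S_{d-j}$.

\end{document}
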